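# Sharp error of the Andreev approximation and decay of size effects in the density of states of NS and SNS junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error of the Andreev approximation (AA) in the local density of states (LDOS) of clean layered junctions, at all transverse sizes. At fixed relative energy resolution, the relative error in a planar junction is $O(\sqrt{\Delta/\mu})$ for every bounded pair potential, however rapidly it varies. After averaging over the width, the same bound holds for the modulus of the error in every cross section, up to a logarithm that is absent for regular profiles. The exponent is sharp: at an NS interface we obtain the leading correction in closed form. Where the profile is smooth, the planar error drops to $O(\Delta/\mu)$ up to logarithms. Without broadening, the size oscillations in a square NS junction of side $L$ decay as $L^{-2}$, up to a logarithm. The AA instead gives oscillations of order $L^{-1}$ and no pointwise three-dimensional limit.

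## I. Introduction

Since the discovery of Andreev reflection [1], most calculations on inhomogeneous superconductors have linearized the kinetic energy at the Fermi surface. This Andreev approximation also underlies the quasiclassical theory [2]. It is usually justified by the slow variation of the pair potential $\Delta$ on the scale of the Fermi wavelength. That argument does not apply at a sharp interface, or to modes moving almost parallel to it. Green functions for planar interfaces have long been available [3,4].

Blaauboer, Koperdraad, Lodder and Lenstra [5] followed the LDOS of NS and SNS junctions from one to three dimensions. They found size oscillations that fade with increasing width, additional bound states, and AA errors of at most about 1% in the cases tested. The AA is nevertheless known to fail for individual modes. Šipr and Györffy [6] found level splittings that it misses, and Refs. [7–9] showed numerically that it breaks down at critical widths, where a new mode opens. Ozana and Shelankov [10] compared exact and quasiclassical results for sandwiches with a barrier. These studies concern particular structures. To our knowledge they provide neither a general error bound nor a decay law for the size oscillations.

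In this paper we prove a sharp bound for every bounded profile $\Delta(x)$ and every cross section. It covers multilayers and self-consistent profiles, and it includes the critical widths in the mean. We then show that the leading error is a local property of the profile, and calculate it at an NS interface. Finally we find the rate at which the size effects disappear.

Section II contains the general theory. Sections III and IV treat the NS and the SNS junction, and Section V concludes.

## II. Theory

We set $\hbar=2m=1$ and $p=-i\,d/dx$. The cross section is a bounded domain of unit area, with Dirichlet eigenvalues $\lambda_j$, magnified by a factor $L$. Mode $j$ has the effective chemical potential $\nu_j=\mu-\lambda_j/L^2$. For $z=E+i\delta$ with $\delta>0$, the Green function of a mode is

$$G=(V-T)^{-1},\qquad T=\tau_3(p^2-\nu),\qquad V(x)=\begin{pmatrix}z&-\Delta(x)\\-\Delta^*(x)&z\end{pmatrix}.\tag{1}$$

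For $\nu=k^2>0$ the AA replaces it by

$$G^A=K_++K_-,\qquad K_\sigma=(V-T_\sigma)^{-1},\qquad T_\sigma=2k\tau_3(\sigma p-k).\tag{2}$$

For piecewise constant $\Delta$ this is the prescription of Refs. [5,8]. The jumps of $K_\pm(x,y)$ at $x=y$ cancel in the sum.

Write $g(\nu)=G(x,x)$ and $g^A(\nu)=G^A(x,x)$. For closed modes, $\nu<0$, we put $g^A=-\tau_3/(2\sqrt{|\nu|})$, which is real and contributes nothing to the LDOS. With $f=-\pi^{-1}\operatorname{Im}g_{11}$, the transversely averaged LDOS and its planar counterpart are

$$\rho_L=\frac1{L^2}\sum_jf(\nu_j),\qquad \rho_\infty=\frac1{4\pi}\int_{-\infty}^\mu f(\nu)\,d\nu .\tag{3}$$

A superscript $A$ denotes the same quantities in the AA. The error of one mode is $h=g-g^A$.

Choose $\Lambda\ge|z|+\sup|\Delta|$, and define

$$\epsilon=\Lambda/\mu\le\tfrac1{16},\qquad k_F=\sqrt\mu,\qquad \xi=k_F/\Lambda,\qquad \rho_0=k_F/4\pi^2 .$$

Angular brackets denote the average over $L_0\le L\le2L_0$ with weight $dL/(L\ln2)$. We call a profile *regular* if its total variation on every interval of length $\xi$ is at most a fixed multiple of $\Lambda$. In this section the constants $C,c>0$, and those implied by $O$, depend only on $\Lambda/\delta$ and, for regular profiles, on that multiple.

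**Theorem 1.** *Let $\Delta(x)$ be bounded and measurable.*

*(a) At every $x$ the improper integral $\Theta=\int_{-\infty}^{\infty}h\,d\nu$ exists. It is independent of $\mu$, satisfies $|\Theta|\le C\sqrt\Lambda$, and*

$$\frac{\rho_\infty-\rho^A_\infty}{\rho_0}=-\frac{\operatorname{Im}\Theta_{11}}{\sqrt\mu}+O\!\left(\epsilon\ln\frac1\epsilon\right).\tag{4}$$

*(b) For every shape of the cross section and every $L_0$,*

$$\langle|\rho_L-\rho_L^A|\rangle\le C\rho_0\sqrt\epsilon\,\ln(1/\epsilon).\tag{5}$$

*(c) For regular profiles the logarithm in (5) can be omitted, and at each width*

$$|\rho_L-\rho^A_L|\le\frac C{L^2}\sum_j\frac{\Lambda}{|\nu_j|^{1/2}(\Lambda+|\nu_j|)}.\tag{6}$$

**Theorem 2.** *Let two profiles obey the same bound $\Lambda$. Suppose that $|\Delta(y)-\Delta'(y)|\le\Lambda(|y-x|+\Lambda^{-1/2})/\ell$ for all $y$, where $\ell\sqrt\Lambda\ge2$. Then at the point $x$*

$$|\Theta-\Theta'|\le C\ell^{-1}\ln^3(\ell\sqrt\Lambda).\tag{7}$$

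A rapidly varying profile can reflect a given mode strongly. The proof rests on the fact that, by Plancherel's theorem, it cannot do so for many modes. This kind of averaging is familiar from the spectral theory of slowly decaying potentials [11].

For the proofs we choose units with $\delta=1$. We allow any *admissible* matrix function $V$, meaning that $|V|\le2\Lambda$ and $\operatorname{Im}V=(V-V^\dagger)/2i\ge\frac12$. The inverses in (1) and (2) then exist and have norm at most 2.

### A. Bounds on the propagators

Let $G_0=(i-T)^{-1}$, which is diagonal in $p$. Then

$$G=G_0+G(i-V)G_0=G_0+G_0(i-V)G.\tag{8}$$

With $q_\nu=(1+\max(\nu,0))^{1/2}$, it follows that $\|pG\|+\|Gp\|\le Cq_\nu$ and $\|pGp\|\le Cq_\nu^2$. It also follows that the rows and columns of the kernel of $G$ have squared $L^2$ norm at most

$$C\int\frac{dp}{1+(p^2-\nu)^2}\le Cm_\nu,\qquad m_\nu=\begin{cases}(1+\nu)^{-1/2},&\nu\ge0,\\(1+|\nu|)^{-3/2},&\nu<0.\end{cases}$$

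Following Combes and Thomas [12], conjugate with $e^{\eta x}$. This adds $\tau_3(2i\eta p-\eta^2)$ to $T$. For $|\eta|\le c/q_\nu$ the product of this term with $G$, in either order, has norm at most $\frac12$. A Neumann series therefore gives

$$\int e^{c|x-y|/q_\nu}\left(|G(x,y)|^2+|G(y,x)|^2\right)dy\le Cm_\nu .\tag{9}$$

Next write $K_\sigma(x,y)=e^{i\sigma k(x-y)}A_\sigma(x,y)$, where $A_\sigma=(V-2\sigma k\tau_3p)^{-1}$. We claim that for all $k>0$

$$|A_\sigma(x,y)|+k|\partial_kA_\sigma(x,y)|\le\frac Ck\,e^{-c|x-y|/k}.\tag{10}$$

A column $\psi(x)$ of $A_\sigma(x,y)$ is square integrable and solves $\psi'=(i\sigma/2k)\tau_3V\psi$ for $x\ne y$. At $y$ it jumps by a vector of length $1/2k$. Its current $w=\sigma\psi^\dagger\tau_3\psi$ satisfies

$$w'=-k^{-1}\psi^\dagger(\operatorname{Im}V)\psi\le-|\psi|^2/2k .$$

For $x>y$ we obtain

$$|\psi(x)|^2\le\frac Ck\int_x^\infty|\psi|^2\le Cw(x),\qquad w(x)\le w(y+0)\,e^{-(x-y)/2k},$$

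where the last inequality uses $w\le|\psi|^2$. The corresponding bounds hold for $-w$ when $x<y$. The jump of the current, $S=|w(y+0)|+|w(y-0)|$, obeys

$$S\le\frac{|\psi(y+0)|+|\psi(y-0)|}{2k}\le \frac{C\sqrt S}{k}.$$

Hence $S\le C/k^2$, which proves the bound on $A_\sigma$. The bound on its derivative follows from the resolvent identity $k\partial_kA_\sigma=A_\sigma VA_\sigma-A_\sigma$.

By (8) and (9), $|g-G_0(x,x)|\le Cm_\nu$. Also $G_0(x,x)=-\tau_3/(2\sqrt{|\nu|})+O(|\nu|^{-3/2})$ as $\nu\to-\infty$. Together with (10), this gives

$$|h(\nu)|\le C|\nu|^{-1/2}(1+|\nu|)^{-1}\qquad(\nu\le1).\tag{11}$$

### B. Exact expansion in normal reflections

Let $k\ge1$, and introduce $P_\sigma=\frac12(1+\sigma p/k)$, as in Ref. [10]. Then $P_++P_-=1$ and $P_\sigma T_\sigma=T$. Define the block matrices

$$\mathcal G_{\sigma\sigma'}=P_\sigma GP_{\sigma'}+\frac{\sigma\sigma'\tau_3}{4k^2},\qquad \mathcal K=\begin{pmatrix}K_+&0\\0&K_-\end{pmatrix},\qquad B=\begin{pmatrix}0&V\\V&0\end{pmatrix}.$$

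The four blocks of $\mathcal G$ add up to $G$, and $\|\mathcal G\|\le C$ by the bounds following (8). Furthermore

$$[(\mathcal K^{-1}+B)\mathcal G]_{\sigma\sigma'}=(V-T)GP_{\sigma'}-\sigma\sigma'\,\frac{\sigma p-k}{2k}=\delta_{\sigma\sigma'},$$

and the product in the opposite order is evaluated in the same way. Put $X=\mathcal KB\mathcal K$. Iterating the Dyson equation twice from each side gives the exact identity

$$\mathcal G-\mathcal K=-X+XB\mathcal K+X(B\mathcal GB-B)X .\tag{12}$$

Summing over blocks at $(x,x)$, we write accordingly $h=h_1+h_2+h_3$.

### C. Summation over modes

Take $q\ge1$ and $q\le k\le2q$. The nonzero blocks of $X$ have kernels

$$e^{i\sigma k(x+y)}\int\alpha(s,k)e^{-2i\sigma ks}ds,\qquad \alpha(s,k)=A_\sigma(x,s)V(s)A_{-\sigma}(s,y).\tag{13}$$

By (10), both $\alpha$ and $q\,\partial_k\alpha$ have $L^2(ds)$ norm at most $Cq^{-3/2}e^{-c|x-y|/q}$. Insert $\alpha(s,k)=\alpha(s,q)+\int_q^k\partial_k\alpha(s,k')\,dk'$ in (13), take absolute values of the $s$ integrals, and extend the $k'$ integral to $2q$. Each $s$ integral is now the Fourier transform of a function independent of $k$. Plancherel's theorem and Minkowski's inequality give

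$$\int_q^{2q}|X(x,y)|^2dk\le Cq^{-3}e^{-c|x-y|/q}.\tag{14}$$

Integration over one argument yields

$$\int_q^{2q}\left(\|X(x,\cdot)\|_2^2+\|X(\cdot,x)\|_2^2\right)dk\le Cq^{-2}.\tag{15}$$

Now $|h_2|\le Cq^{-1/2}\|X(x,\cdot)\|_2$ and $|h_3|\le C\|X(x,\cdot)\|_2\|X(\cdot,x)\|_2$. Since $d\nu=2k\,dk$, the Cauchy–Schwarz inequality gives

$$\int_{q^2}^{4q^2}(|h_1|+|h_2|)\,d\nu\le C,\qquad\int_{q^2}^{4q^2}|h_3|\,d\nu\le\frac Cq.\tag{16}$$

The signed integrals of $h_1$ and $h_2$ are smaller. In $h_1$ the phase is $e^{2i\sigma k(x-s)}$. Equation (10) and one integration by parts in $k$ give

$$\left|\int_{q^2}^{4q^2}h_1d\nu\right|\le C\int\frac{e^{-c|x-s|/q}}{1+q|x-s|}\,ds\le\frac{C\ln2q}q .$$

In $h_2$ the integrand is $A_\sigma(x,s)V(s)A_{-\sigma}(s,s')V(s')A_\sigma(s',x)\,e^{2i\sigma k(s'-s)}$. The same step gives

$$\left|\int_{q^2}^{4q^2}h_2d\nu\right|\le\frac Cq\iint\frac{e^{-c(|x-s|+|s-s'|)/q}}{1+q|s-s'|}\,ds\,ds'\le\frac{C\ln2q}q .$$

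Both bounds remain valid for a smaller upper limit. Thus

$$\left|\int_{q^2}^{q'^2}h\,d\nu\right|\le\frac{C\ln2q}{q}\qquad(q\le q'\le2q).\tag{17}$$

### D. Proof of Theorem 1

Summing (17) over $q=1,2,4,\dots$ and adding (11) shows that $\Theta$ exists and is bounded. Starting the sum at $q=\sqrt\mu$ gives $\int_\mu^\infty h\,d\nu=O(\mu^{-1/2}\ln\mu)$. This proves (a).

For (b), substitute $t=\lambda_j/L^2$ in each term of the average. For any integrable function $u$,

$$\Big\langle L^{-2}\sum_ju(\nu_j)\Big\rangle=\int_0^\infty u(\mu-t)\,n(t)\,dt,\qquad n(t)=\frac1{2\ln2}\sum_{tL_0^2\le\lambda_j\le4tL_0^2}\frac1{\lambda_j}.\tag{18}$$

The Li–Yau inequality [13] states that $\lambda_j\ge2\pi j$ for every planar domain of unit area. Hence $n(t)\le1/(\pi\ln2)$. By (11) and (16), $\int_{-\infty}^\mu|h|\,d\nu\le C\ln\mu$. Taking $u=|h|$ proves (b).

For (c), let $1\le k\le\sqrt\mu$. The variation of $V$ on any interval of length $k$ is then at most $C$. In either argument, $A_\sigma$ has one jump of size $1/2k$, and elsewhere its derivative is bounded by $C|A_\sigma|/k$. The total variation of $\alpha$ in $s$ is therefore at most $Ck^{-2}e^{-c|x-y|/k}$. Integrating (13) by parts in $s$ gives $|X(x,y)|\le Ck^{-3}e^{-c|x-y|/k}$, and (12) gives $|h|\le Ck^{-3}$. So (11) holds for all $\nu\le\mu$. This proves (6) and bounds $\int_{-\infty}^\mu|h|\,d\nu$ by $C$. ∎

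By Weyl's law, $n(t)\to1/4\pi$ as $L_0\to\infty$. Dominated convergence in (18) therefore also gives

$$\langle\rho_L-\rho_L^A\rangle\to\rho_\infty-\rho_\infty^A .\tag{19}$$

### E. Proof of Theorem 2

We may assume $\ell\ge2$, since otherwise the bound $|\Theta|\le C$ suffices. The identity $G-G'=G(V'-V)G'$, its counterpart for $K_\sigma$, and (9) and (10) show that the modes with $\nu\le1$ contribute $O(1/\ell)$ to $\Theta-\Theta'$.

Let $I_q[V]=\int_{q^2}^{4q^2}h\,d\nu$ for $q=1,2,4,\dots$. By (17), the terms with $q>\ell$ contribute $O(\ell^{-1}\ln\ell)$.

For $q\le\ell$, put $R=C_1q\ln\ell$. Let $V''$ equal $V'$ within distance $R$ of $x$, and $V$ elsewhere. The same resolvent identities give

$$|I_q[V'']-I_q[V']|\le Cq\,e^{-cR/q}\le C/\ell$$

if $C_1$ is large enough. Moreover $\sup|V''-V|\le Cq\ell^{-1}\ln\ell$.

Each point of the segment joining $V$ to $V''$ has imaginary part 1. It is therefore the centre of a ball of radius $\frac12$, in the supremum norm, of admissible functions. On that ball $I_q$ is analytic and obeys (17). Cauchy's estimate gives

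$$|I_q[V'']-I_q[V]|\le C\,\frac{\ln2q}q\,\sup|V''-V|\le C\ell^{-1}\ln^2\ell .$$

There are $O(\ln\ell)$ such terms, and (7) follows. ∎

## III. The NS junction

### A. Leading correction to the AA

We return to the original units. Let the pair potential be zero for $x<0$ and a constant $\Delta>0$ for $x>0$. Put $\omega=-iz$ and $W=\sqrt{\omega^2+\Delta^2}$. All square roots are principal.

The operator in (1) equals $\tau_3(d^2/dx^2-Q^2)$, where $Q=\sqrt{-\nu-\tau_3V}$. On the two sides

$$Q_N=a-\frac{\tau_3V_N}{2a},\qquad Q_S=b-\frac{\tau_3V_S}{2b}.$$

Here $2a$ and $R_N$ denote the sum and the product of the two roots $\sqrt{-\nu\pm i\omega}$. Replacing $\omega$ by $W$ defines $2b$ and $R_S$. Matching the decaying solutions at $x=0$ gives

$$g\,\tau_3=-\frac{1-e^{-2Q|x|}}{2Q}-e^{-Q|x|}(Q_N+Q_S)^{-1}e^{-Q|x|},\tag{20}$$

with $Q$ taken on the side that contains $x$. The definitions imply

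$$2a^2=R_N-\nu,\quad 2b^2=R_S-\nu,\quad z^2=-4a^2(\nu+a^2),\quad \Delta^2=2(b^2-a^2)(R_N+R_S).\tag{21}$$

Consequently

$$\det(Q_N+Q_S)=(a+b)^2\Big(1-\frac{z^2}{4a^2b^2}\Big)+\frac{\Delta^2}{4b^2}=\frac{(a+b)(R_N+R_S)}b,\tag{22}$$

and at the interface

$$g_{11}=-\frac{b+z/(2a)}{R_N+R_S}.\tag{23}$$

A step at the observation point is invariant under dilations, and so is a constant profile. In both cases $kg^A$ is independent of $k$. Since $h=O(k^{-3})$, $g^A$ is the leading term of $g$ at large $|\nu|$.

For a constant profile, $g=\partial_\nu Q\,\tau_3$. As $\nu\to\pm\infty$, $Q$ differs by $O(|\nu|^{-1/2})$ from a term proportional to $|\nu|^{1/2}$, whose derivative gives $g^A$. Hence **$\Theta=0$ for a constant profile**.

For the step, $g_{11}^A=-i/(2\sqrt\nu)$ when $\nu>0$, so $\rho^A_\infty=\rho_0$ at the interface. Take $\omega>0$ first, and write $R_u=\sqrt{\nu^2+u^2}$. Then $b=\operatorname{Re}\sqrt{-\nu+iW}$ and $z/(2a)=i\operatorname{Re}\sqrt{\nu+i\omega}$. Therefore

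$$\Theta_{11}=-J(W,\omega)-iJ(\omega,W),\qquad J(u,v)=\int_{-\infty}^\infty\left[\frac{\operatorname{Re}\sqrt{\nu+iu}}{R_u+R_v}-\frac{\theta(\nu)}{2\sqrt\nu}\right]d\nu ,$$

where $\theta$ is the unit step function.

To evaluate $J$, consider $\mathcal J(s)=\int(u-i\nu)^s(R_u+R_v)^{-1}d\nu$ for $\operatorname{Re}s<0$. Its continuation to $0<\operatorname{Re}s<1$ is obtained by subtracting $(-i\nu)^s/(2|\nu|)$ from the integrand. Thus $J=\operatorname{Re}[e^{i\pi/4}\mathcal J(\frac12)]$.

For $\operatorname{Re}s<-2$ we have $(v^2-u^2)\mathcal J=\Phi(v)-\Phi(u)$, where $\Phi(v)=\int(u-i\nu)^sR_v\,d\nu$. Wrap the contour around the cut $\nu=iy$, $y>v$, and expand in $m=(v-u)/2v$ for $|m|<1$:

$$\Phi(v)=-2\int_v^\infty(u+y)^s\sqrt{y^2-v^2}\,dy=-\sqrt\pi\,(2v)^{s+2}\sum_{n\ge0}\frac{(-s)_n}{n!}\,\frac{\Gamma(n-s-2)}{\Gamma(n-s-\frac12)}\,m^n .$$

This series continues to $s=\frac12$. There the terms $n=0,1$ vanish, and in particular $\Phi(u)=0$. The remaining terms give

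$$\Phi(v)=-\frac\pi4\sqrt{2v}\,(v-u)^2\,{}_2F_1(-\tfrac12,\tfrac32;3;m).$$

Euler's integral for the hypergeometric function yields

$$J(u,v)=-2\,\frac{v-u}{v+u}\int_0^1\sqrt{t(1-t)\left[v-\tfrac t2(v-u)\right]}\,dt .$$

By analyticity this holds for all $u,v>0$. Continuing also in $z$, we obtain throughout the upper half plane

$$\boxed{\;\Theta_{11}=2\,\frac{W-\omega}{W+\omega}\int_0^1\!\sqrt{t(1-t)}\left[i\sqrt{W-\tfrac t2(W-\omega)}-\sqrt{\omega+\tfrac t2(W-\omega)}\right]dt\;}\tag{24}$$

For real $\omega>0$ the imaginary part of (24) is positive. The order $\sqrt\epsilon$ in (4) is therefore attained. By (19), the exponent in (5) cannot be improved either.

For the step the broadening can be removed. Indeed, (23) is continuous up to real $z$, and its expansion for $|\nu|\ge2\Lambda$ gives $h_{11}=O(\Lambda|\nu|^{-3/2})$ uniformly in $\delta$. So (4) and (24) hold at $\delta=0$, with remainder $O(\epsilon)$. In particular, at the interface and up to $O(\Delta/\mu)$,

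$$\frac{\rho_\infty(E=0)}{\rho_0}=1-\beta\sqrt{\frac\Delta\mu},\qquad\frac{\rho_\infty(E=\pm\Delta)}{\rho_0}=1+\Big(\frac4{15}\pm\frac\beta{\sqrt2}\Big)\sqrt{\frac\Delta\mu},\tag{25}$$

where $\beta=4\Gamma(3/4)^2/(5\sqrt\pi)\approx0.678$. The particle–hole asymmetry at the interface is thus of order $\sqrt{\Delta/\mu}$, whereas in the bulk it is of order $\Delta/\mu$.

For the value $\Delta/\mu=2\times10^{-4}$ used in Ref. [5], the corrections at $E=0,\Delta,-\Delta$ are $-0.96\%$, $+1.05\%$ and $-0.30\%$. This is the size of the largest errors reported there.

Theorem 2 extends these results beyond the step model, for $\delta>0$. Suppose that on either side of $x$ the profile differs from its limit $\Delta(x\pm0)$ by $O(\Lambda|y-x|/\xi)$. Taking $\ell$ proportional to $\xi$, we find:

* If the profile is continuous at $x$, the relative error of the planar AA is $O(\epsilon\ln^3(1/\epsilon))$.
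* If it jumps from zero to a value of modulus $\Delta$, then (4) and (24) hold with remainder $O(\epsilon\ln^3(1/\epsilon))$. Only the value at the interface matters.

For the step itself, comparison with a constant profile gives $|\Theta(x)|\le C|x|^{-1}\ln^3(|x|\sqrt\Lambda)$ when $|x|\sqrt\Lambda\ge2$. The leading correction thus occupies a layer of thickness $\Lambda^{-1/2}=\sqrt{\xi/k_F}$.

### B. Decay of the size oscillations

We now take $\delta=0$ and a square cross section. The constants below may depend on $x$, $E$, $\Delta$ and $\mu$.

**Theorem 3.** *For every $x$ and every real $E\ne\pm\Delta$ with $|E|<\mu$, the exact LDOS satisfies*

$$\rho_L=\rho_\infty-\frac1{2\pi L}\int_{-\infty}^\infty f(\mu-p^2)\,dp+O\!\left(\frac{\ln L}{L^2}\right)\tag{26}$$

*as $L\to\infty$, with no exceptional widths. At $x=E=0$, the components of $\rho_L$ and $\rho_L^A$ at frequency $2k_F$ are asymptotically*

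$$-\frac{2\rho_0}{\Delta L^2}\cos2k_FL\qquad\text{and}\qquad\frac{2\rho_0}{k_FL}\sin2k_FL ,\tag{27}$$

*respectively. At that point $\rho_L^A$ is unbounded on every half line $L>L_0$.*

The components in (27) are defined by integration against $e^{2ik_FL}\chi(L/L_0)$ as $L_0\to\infty$, where $\chi$ is smooth and supported in $[1,2]$. The first of them shows that the power in the remainder of (26) is sharp.

*Proof.* The thresholds are $\nu_0=\pm E$ and, if $|E|>\Delta$, also $\nu_0=\pm\sqrt{E^2-\Delta^2}$. Since $W\neq0$, we have $b\ne0$. By the last identity in (21), the determinant (22) never vanishes, even at a threshold. The first term in (20) is an entire function of $Q$.

It follows that $f$ is continuous, is smooth between thresholds, and is a smooth function of $|\nu-\nu_0|^{1/2}$ on either side of each threshold. It vanishes for $\nu<-|E|$, where (20) is real. The exact LDOS of a mode thus has at most square-root cusps, and no divergences.

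We apply Poisson summation, as in Ref. [14], with the smoothing customary in lattice point problems [15]. Put $\varphi(\mathbf p)=f(\mu-|\mathbf p|^2)$. Then

$$\rho_L=\frac1{4L^2}\Big[\sum_{\mathbf n\in\mathbb Z^2}\varphi(\pi\mathbf n/L)-2\sum_{n\in\mathbb Z}\varphi(\pi n/L,0)+\varphi(0)\Big].\tag{28}$$

An endpoint singularity $|p-p_0|^{1/2}$ contributes $O(r^{-3/2})$ to a one-dimensional Fourier transform at large argument $r$ [16]. Poisson summation of the second sum therefore gives the $1/L$ term in (26), with error $O(L^{-5/2})$.

In two dimensions the Bessel function supplies a further factor $r^{-1/2}$:

$$F(r)=\frac1{2\pi}\int_0^\infty f(\mu-p^2)J_0(pr)\,p\,dp=O(r^{-2}),\qquad F(0)=\rho_\infty .$$

Convolve $\varphi$ with a normalized smooth radial bump of width $\eta=L^{-4}$. Since $\varphi$ has compact support and is Hölder continuous with exponent $\frac12$, the first term in (28) changes by $O(L^{-2})$. It becomes

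$$\sum_{\mathbf m\in\mathbb Z^2}F(2L|\mathbf m|)\,\zeta(2L\eta|\mathbf m|),\tag{29}$$

where $\zeta(0)=1$ and $\zeta$ decreases rapidly. The terms with $\mathbf m\ne0$ are bounded in total by

$$CL^{-2}\sum_{\mathbf m\neq0}|\mathbf m|^{-2}(1+|\mathbf m|/L^3)^{-1}=O(L^{-2}\ln L).$$

This proves (26).

At $x=E=0$, Eq. (23) gives for $\nu>0$

$$f=\frac1\pi\frac{\sqrt\nu}{\nu+\sqrt{\nu^2+\Delta^2}},\qquad f^A=\frac1{2\pi\sqrt\nu}.\tag{30}$$

Hence $\rho_L^A$ diverges as $L$ decreases to any critical width. The identity $\int_0^\mu(\mu-t)^{-1/2}J_0(r\sqrt t)\,dt=2r^{-1}\sin k_Fr$, together with its integral over $\mu$, gives

$$F^A(r)=\rho_0\frac{\sin k_Fr}{k_Fr},\qquad F(r)=-\frac{2\rho_0}{\Delta}\frac{\cos k_Fr}{r^2}+O(r^{-3}).$$

Now integrate (29), at fixed $\eta$, against $e^{2ik_FL}\chi(L/L_0)$, and let $\eta\to0$. Two integrations by parts in $L$ make the sum of the explicit oscillating terms converge uniformly in $\eta$. They also suppress all terms with $|\mathbf m|\ne1$ as $L_0\to\infty$. The $O(r^{-3})$ remainders are absolutely summable and of lower order. The four vectors with $|\mathbf m|=1$ give (27). In both theories the contribution of the second sum in (28) is smaller by a factor $L_0^{-1/2}$. ∎

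If modes with a zero index are included, as in Ref. [5], only the sign of the $1/L$ term in (26) changes.

The disappearance of the oscillations was inferred in Ref. [5] by replacing the AA sum by an integral. Theorem 3 shows that this replacement fails pointwise in the AA but is valid in the exact theory. For wide junctions the AA overestimates the fundamental size oscillation at $x=E=0$ by the factor $L\Delta/k_F$, and shifts it by a quarter period.

## IV. The SNS junction and its bound states

Let the normal layer have length $d\ge\xi$, with gaps of equal modulus $\Delta$ and an arbitrary phase difference. Within distance $d/2$ of any point $x$, the profile coincides with the NS step of the nearest interface. A constant phase of that step does not affect $g_{11}$. For $\delta>0$, Theorems 1 and 2 give

$$\frac{\rho_\infty-\rho^A_\infty}{\rho_0}=-\frac{\operatorname{Im}\Theta^{NS}_{11}}{\sqrt\mu}+O\!\left(\epsilon\ln^3\frac1\epsilon\right),\tag{31}$$

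where $\Theta^{NS}$ belongs to that single interface.

The leading error therefore depends neither on $d$ nor on the phase difference. The AA gives the phase dependence of the planar LDOS with accuracy $O(\rho_0\epsilon\ln^3(1/\epsilon))$ at every point, including the interfaces. At finite width the profile is regular, so Theorem 1(c) applies. The breakdown at critical widths [7–9] then contributes only $O(\sqrt\epsilon)$ to the mean relative error, even in a wire with few modes.

Some broadening is necessary in (5), because without it the two theories have sharp levels at different energies. An elementary count shows that even the numbers of levels can differ without bound.

Impose hard walls at both interfaces. This changes the resolvent of a mode by an operator of rank at most four. The number of eigenvalues in a gap of the essential spectrum therefore changes by at most four [17]. The separated superconductors have no subgap states, as a sine transform shows. The normal layer has the levels $\pm(\pi^2n^2/d^2-\nu)$, $n\ge1$. The exact number $N(\nu)$ of levels in $(-\Delta,\Delta)$ thus satisfies

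$$\left|N(\nu)-\frac{2d}\pi\left[\sqrt{(\nu+\Delta)_+}-\sqrt{(\nu-\Delta)_+}\right]\right|\le6,\tag{32}$$

where $t_+=\max(t,0)$. Kulik's quantization rule [18] gives $2\Delta d/(\pi\sqrt\nu)+O(1)$ levels, which diverges at a critical width. The exact number of levels in one mode never exceeds $2d\sqrt{2\Delta}/\pi+6$.

## V. Conclusions

At fixed relative resolution, the validity of the AA for the LDOS requires a small pair potential but not a slowly varying one. The worst-case planar error is of order $\sqrt{\Delta/\mu}$. The same exponent governs the mean error at every transverse size. At a sharp NS interface the leading correction is the universal function (24).

The size oscillations behave differently, because they originate in the threshold modes for which the AA fails. In a square NS junction they decay as $L^{-2}$ up to a logarithm, one power faster than in the AA.

The general results assume a pair potential that depends on $x$ only, and no interface barrier or Fermi-level mismatch. We have not evaluated the dependence of the constants on $\Lambda/\delta$, and we do not claim that the logarithms are optimal. Since the proofs concern the whole matrix $g$, they also apply to the anomalous Green function at each Matsubara frequency.
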